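# A short proof that Behrend's function is not constant on $\mathrm{Hilb}^n(\mathbb A^3)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelisiejew, Kool and Schmiermann proved that the Behrend function of $\mathrm{Hilb}^n(\mathbb A^3)$ takes the value $-(-1)^n$ for every $n\ge 24$. We give a short proof that can be checked entirely by hand. It uses a circle action on a Milnor fibre, five syzygies, and one dimension count.

## 1. Introduction

We work over $\mathbb C$. Let $S=\mathbb C[x,y,z]$, and write $\nu_M$ for the Behrend function of a scheme $M$.

**Theorem** (Jelisiejew–Kool–Schmiermann [JKS]). *The ideal*
$$I=\big((x^2)+(y,z)^2\big)^2+(y^3-x^3z)$$
*has colength $24$, and $\nu_{\mathrm{Hilb}^{24}(\mathbb A^3)}([I])=-1$. For every $n\geq 24$, the Behrend function of $\mathrm{Hilb}^n(\mathbb A^3)$ takes the value $-(-1)^n$. In particular, it is not constant.*

### Previous work

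The ideal $I$ is a variant of the counterexample to the parity conjecture in [GGGL]. We know of two proofs of the theorem.

* The original proof [JKS] takes an étale slice, using the Alper–Hall–Rydh version of Luna's theorem. It constructs a new potential on the slice and applies the Behrend–Fantechi theorem on equivariant symmetric obstruction theories [BF].
* Jiang [J, §5.2] shows that the square of the local monodromy is trivial. He then applies the Denef–Loeser trace formula for jet spaces.

Both proofs establish $\nu([I])=(-1)^{\dim \mathrm{Hom}_S(I,S/I)}$. Both then use $\dim\mathrm{Hom}_S(I,S/I)=99$, which is verified in [JKS] with *Macaulay2*.

The recent preprints [J] and [Sh] also find the values $2$ on $\mathrm{Hilb}^9(\mathbb A^3)$ and $3$ on $\mathrm{Hilb}^{12}(\mathbb A^3)$. These give non-constancy for smaller $n$, through values other than $-(-1)^n$.

### What is new

The contribution of this note is the proof. It uses no slice theorem, obstruction theory, monodromy or jet spaces. It also does not need the number $99$, or any computer calculation. We compute only the degree-zero tangent vectors, a linear problem in $7$ unknowns instead of $8\cdot 24=192$. The remaining sign is read off from the Hilbert function of $S/I$.

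The ideal and the grading are those of [JKS]. Localising a Milnor fibre under a circle action is an idea from [BF]. Li and Qin [LQ, Theorem C and the discussion after it] treat non-isolated fixed points, expressing the sign through the full tangent space. Torus localisation is also used in [Sh]. We prove the localisation step that we need directly.

### Standard facts used

We use the identification $T_{[I]}\mathrm{Hilb}^n(\mathbb A^3)=\mathrm{Hom}_S(I,S/I)$ and two basic facts from [B, §1].

**(A)** The Behrend function is preserved by étale pullback and is multiplicative on products. It equals $(-1)^r$ at a smooth point of dimension $r$.

**(B)** Let $f$ be a polynomial on $\mathbb C^N$, and let $\mathrm{Crit}(f)$ be the scheme defined by its partial derivatives. If $P\in \mathrm{Crit}(f)$ and $f(P)=0$, then
$$\nu_{\mathrm{Crit}(f)}(P)=(-1)^N\big(1-\chi(F)\big).$$
Here $F=\{u:\|u-P\|\le\varepsilon,\ f(u)=\delta\}$, with $0<\delta\ll\varepsilon\ll1$, is the Milnor fibre.

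## 2. The ideal

Grade $S$ by
$$\deg x=2,\qquad \deg y=1,\qquad \deg z=-3.$$
Put $J=(x^4)+x^2(y,z)^2+(y,z)^4$. For $\lambda\in\mathbb C$, put $I_\lambda=J+(y^3-\lambda x^3z)$. These ideals are homogeneous, and $I=I_1$.

The vector space $I_\lambda/J$ is spanned by $y^3-\lambda x^3z$ and $xy^3$. So the $I_\lambda$ are pairwise distinct, and every $S/I_\lambda$ has the same monomial basis $B$: the $26$ monomials outside $J$, with $y^3$ and $xy^3$ removed. In particular, $V=S/I$ has dimension $24$. Every divisor of a monomial in $B$ lies in $B$.

Here is $B$, sorted by degree, with $h_i=\dim V_i$:

$$
\begin{array}{c|ccccccccc}
i&-9&-8&-7&-6&-5&-4&-3&-2&-1\\ \hline
B&z^3&&xz^3&z^2&yz^2&xz^2&z,\ xyz^2&yz&xz,\ y^2z\\
h_i&1&0&1&1&1&1&2&1&2
\end{array}
$$

$$
\begin{array}{c|cccccccc}
i&0&1&2&3&4&5&6&7\\ \hline
B&1,\ xyz&y,\ x^2z,\ xy^2z&x,\ y^2&xy,\ x^3z&x^2,\ xy^2&x^2y&x^3&x^3y\\
h_i&2&3&2&2&2&1&1&1
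\end{array}
$$

The sums $s_k=\sum_i h_ih_{i+k}$ are therefore
$$s_0=42,\qquad s_1=37,\qquad s_2=37,\qquad s_3=34. \tag{1}$$

**Lemma.** *The degree-preserving $S$-linear maps $\varphi\colon I\to V$ form a space of dimension at most $1$.*

*Proof.* Put $g=y^3-x^3z$. Since $y^4=yg+x\cdot x^2yz$ and $y^3z=zg+x\cdot x^2z^2$, the ideal $I$ is generated by
$$x^4,\quad yz^3,\quad z^4,\quad x^2y^2,\quad x^2yz,\quad x^2z^2,\quad y^2z^2,\quad g.$$
Their degrees are $8,-8,-12,6,2,-2,-4,3$. By the table, $\varphi$ kills the first three generators, and there are scalars $a,b,c,d,e,p,q$ with
$$\varphi(x^2y^2)=a\,x^3,\qquad \varphi(x^2yz)=b\,x+c\,y^2,\qquad \varphi(x^2z^2)=d\,yz,$$
$$\varphi(y^2z^2)=e\,xz^2,\qquad \varphi(g)=p\,xy+q\,x^3z.$$
Apply $\varphi$ to the following five syzygies, using $y^3=x^3z$ in $V$, and compare coefficients in the basis $B$:

$$
\begin{array}{l|l|l}
\text{syzygy}&\text{equation in }V&\text{consequence}\\ \hline
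z\cdot x^2y^2=y\cdot x^2yz& a\,x^3z=b\,xy+c\,x^3z& b=0,\ a=c\\
z\cdot x^2yz=y\cdot x^2z^2& b\,xz+c\,y^2z=d\,y^2z& c=d\\
z\cdot y^2z^2=y\cdot yz^3& e\,xz^3=0& e=0\\
x^2\cdot g=y\cdot x^2y^2-xz\cdot x^4& p\,x^3y=a\,x^3y& p=a\\
z^2\cdot g=y\cdot y^2z^2-xz\cdot x^2z^2& p\,xyz^2=(e-d)\,xyz^2& p=e-d
\end{array}
$$

Thus $b=e=0$ and $p=a=c=d=-p$. All the scalars except possibly $q$ vanish. $\square$

## 3. Proof of the theorem

We show that the Behrend function at $[I]$ does not change on passing to the scheme of homogeneous ideals, and that this scheme is a smooth curve near $[I]$.

### Step 1. A chart

We recall, in coordinates, the standard description of the Hilbert scheme as a critical locus [BBS, Proposition 3.1]. Let $U$ be the space of triples $(X,Y,Z)\in\mathrm{End}(V)^3$ such that
$$X^iY^jZ^k(1)=m\qquad\text{for every } m=x^iy^jz^k\in B.$$
Since $B$ is closed under taking divisors, induction on $i+j+k$ turns these conditions into one condition for each $m\ne1$:
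$$X(m/x)=m\ \text{ if } i>0,\qquad Y(m/y)=m\ \text{ if } i=0<j,\qquad Z(m/z)=m\ \text{ if } i=j=0. \tag{2}$$
These prescribe $23$ of the $72$ columns of the three matrices in the basis $B$. So $U$ is an affine space, and
$$\dim U=49\cdot24\quad\text{is even.}$$

The commuting triples in $U$ form the open subscheme $M\subset\mathrm{Hilb}^{24}(\mathbb A^3)$ of ideals whose quotient has basis $B$. The point $P=[I]$ is the triple of multiplications by $x,y,z$. As schemes,
$$M=\mathrm{Crit}(f),\qquad\text{where } f=\mathrm{tr}\big(X[Y,Z]\big)\colon U\to\mathbb C.$$

Indeed, on $\mathrm{End}(V)^3\times V$ the critical equations of this trace are $[X,Y]=[Y,Z]=[Z,X]=0$. The map $(\gamma,u)\mapsto(\gamma u\gamma^{-1},\gamma(1))$ identifies $\mathrm{GL}(V)\times U$ with the open set of those $(X,Y,Z,v)$ for which the vectors $X^iY^jZ^kv$, indexed by $B$, form a basis. The trace does not depend on $\gamma$, so its restriction to $U$ has the same critical equations.

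### Step 2. A circle action

For $t\in S^1$, let $\rho_t$ act on $V_i$ by $t^i$, and set
$$t\cdot(X,Y,Z)=\big(t^{-2}\rho_tX\rho_t^{-1},\ t^{-1}\rho_tY\rho_t^{-1},\ t^{3}\rho_tZ\rho_t^{-1}\big).$$
This action multiplies each matrix entry by a power of $t$ and fixes $P$. So it preserves $U$ and the round balls centred at $P$. It preserves $f$ because $2+1-3=0$.

The fixed affine subspace $U_0\subset U$ consists of the triples that are homogeneous of degrees $2,1,-3$. The endomorphisms of $V$ of degree $k$ form a space of dimension $s_{|k|}$. For a homogeneous triple, the condition (2) attached to $m$ prescribes $h_{\deg m}$ entries. Since $\sum_{m\in B\setminus\{1\}}h_{\deg m}=s_0-h_0$, the values (1) show that
$$\dim U_0=s_2+s_1+s_3-(s_0-h_0)=68\quad\text{is even.}$$

### Step 3. The fixed scheme is a smooth curve at $P$

Let $M_0=\mathrm{Crit}(f|_{U_0})$. If $w$ is a matrix coordinate on $U$ of nonzero weight, then $\partial f/\partial w$ also has nonzero weight, so it vanishes identically on $U_0$. Hence $M_0=M\cap U_0$ as schemes.

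Thus $M_0$ parametrises the homogeneous ideals in $M$. Its tangent space at $P$ is the $S^1$-fixed part of $T_PM=\mathrm{Hom}_S(I,V)$, that is, the space of degree-preserving maps. The Lemma gives $\dim T_PM_0\le1$.

On the other hand, $M_0$ contains the nonconstant curve $\lambda\mapsto[I_\lambda]$ through $P$. So $M_0$ is smooth of dimension $1$ at $P$, and (A) gives
$$\nu_{M_0}(P)=-1.$$

### Step 4. Comparing Milnor fibres

Choose $\varepsilon$, and then $\delta$, small enough for both $f$ and $f|_{U_0}$. Their Milnor fibres at $P$ are then $F$ and $F_0=F\cap U_0$.

The circle acts on the compact manifold with boundary $F$, with fixed set $F_0$. Therefore $\chi(F)=\chi(F_0)$. (For every large prime $\ell$, the $\ell$-th roots of unity act freely on $F\setminus F_0$, so $\chi(F)\equiv\chi(F_0)\bmod \ell$.)

Since $\dim U$ and $\dim U_0$ are both even, two applications of (B) give
$$\nu_M(P)=1-\chi(F)=1-\chi(F_0)=\nu_{M_0}(P)=-1.$$
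As $M$ is open in $\mathrm{Hilb}^{24}(\mathbb A^3)$, this proves the first assertion.

### Step 5. Adding points

Let $n\ge24$, and let $Q$ consist of $n-24$ distinct points away from the origin. Taking unions gives an étale map from the open set of disjoint pairs in $\mathrm{Hilb}^{24}(\mathbb A^3)\times\mathrm{Hilb}^{n-24}(\mathbb A^3)$ to $\mathrm{Hilb}^n(\mathbb A^3)$. The second factor is smooth of dimension $3(n-24)$ at $Q$. By (A), the Behrend function at $\mathrm{Spec}(S/I)\sqcup Q$ equals
$$(-1)\cdot(-1)^{3(n-24)}=-(-1)^n.$$
At $n$ distinct points it equals $(-1)^{3n}=(-1)^n$. Hence it is not constant. $\blacksquare$

## References

[B] K. Behrend, *Donaldson–Thomas type invariants via microlocal geometry*, Ann. of Math. 170 (2009), 1307–1338.

[BBS] K. Behrend, J. Bryan, B. Szendrői, *Motivic degree zero Donaldson–Thomas invariants*, Invent. Math. 192 (2013), 111–160.

[BF] K. Behrend, B. Fantechi, *Symmetric obstruction theories and Hilbert schemes of points on threefolds*, Algebra Number Theory 2 (2008), 313–345.

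[GGGL] F. Giovenzana, L. Giovenzana, M. Graffeo, P. Lella, *A counterexample to the parity conjecture*, arXiv:2305.18191.

[J] Y. Jiang, *Local monodromy, Behrend function and Hilbert scheme of points on $\mathbb C^3$*, arXiv:2609.22469.

[JKS] J. Jelisiejew, M. Kool, R. F. Schmiermann, *Behrend's function is not constant on $\mathrm{Hilb}^n(\mathbb A^3)$*, Geom. Topol. 29 (2025), 4469–4476.

[LQ] W.-P. Li, Z. Qin, *Donaldson–Thomas invariants of certain Calabi–Yau 3-folds*, arXiv:1002.4080.

[Sh] A. Sheshmani, *Surface sheaves on Calabi–Yau threefolds III. Behrend weights on singular sections and the period identity*, arXiv:2612.11202.
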